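# The critical Sobolev exponent for optimal linear response of hyperbolic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froyland and Phalempin showed that the linear response of a $C^5$ Anosov diffeomorphism of $\mathbb T^2$ has a unique maximiser in the unit ball of $H^7$. We determine the critical exponent for this problem. For a $C^{2+\beta}$ hyperbolic attractor in dimension $d$, the problem is well posed in $H^s$ for $s>1+(d-D_2)/2$, where $D_2$ is the correlation dimension of the SRB measure. This exponent is sharp for generic observables of every smooth attractor. If the unstable bundle is one-dimensional, or volume is preserved, it is sharp for every observable not cohomologous to a constant. On $\mathbb T^2$ we settle the endpoint, show that $3/2$ is the least exponent valid for all Anosov maps, and find the exact Fourier approximation rate of the maximiser. We also prove linear response for $C^{1+\alpha}$ perturbations, a point left open by Galatolo and Ni.

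## 1. Introduction

### 1.1 Setting

Let $U\subset\mathbb T^d$ be open. Let $T$ be a $C^{2+\beta}$ diffeomorphism, $0<\beta<1$, from a neighbourhood of $\overline U$ onto its image, with $T(\overline U)\subset U$. Assume that $\Lambda=\bigcap_{n\ge0}T^nU$ is hyperbolic and topologically mixing, with $d_u=\dim E^u\ge1$. This includes Anosov diffeomorphisms of tori and mixing hyperbolic attractors in $\mathbb R^d$.

Let $\mu=\mu_T$ be the SRB measure. Fix $c\in C^1(\mathbb T^d)$ and put $\bar c=c-\mu(c)$. The *linear response* to a field $Y:\mathbb T^d\to\mathbb R^d$ is
$$J(Y)=\frac{d}{d\delta}\Big|_{\delta=0}\mu_{T+\delta Y}(c).$$
The optimal response problem is to maximise $J$ over the unit ball of a Sobolev (Bessel potential) space $W^{s,p}$, usually $H^s=W^{s,2}$.

We say that $J$ is *bounded on $W^{s,p}$* if it is bounded on the smooth fields in that ball. In that case $J$ extends continuously to $W^{s,p}$. Otherwise the problem has value $+\infty$.

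### 1.2 Previous results

Linear response for $C^3$ perturbations is due to Ruelle [R]; see also [GL, J]. Optimal response for expanding circle maps was treated in [FG]. For hyperbolic maps, the best results I know are the following.

* **Froyland and Phalempin [FP]** consider $C^5$ Anosov maps of $\mathbb T^2$ and $c\in C^3$. Assuming $J\ne0$, they prove that there is a unique maximiser in the unit ball of $H^7$ and give its Fourier coefficients. They also prove convergence of a numerical scheme, without a rate.
* **Galatolo and Ni [GN]** consider $C^3$ attractors on manifolds and $c\in C^3$. They solve the problem in Hilbert spaces that embed in $C^3$, such as $H^m$ with $m\ge4+\lfloor d/2\rfloor$. They show that $J$ extends boundedly to $C^{1+\alpha}$ for some $\alpha$, and leave open whether the extension is a true derivative. By Sobolev embedding, their bound covers $H^s$ for $s>1+\alpha+d/2$.

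Later work treats diffusions [DFGJN] and data-driven computation [FGP]. I know of no earlier result giving a necessary condition on $s$. Any argument that uses the embedding $H^s\subset C^1$ requires $s>1+d/2$. We go below this range and show where the problem ceases to be well posed.

### 1.3 Results

**Theorem 1.** For every $0<\alpha<1$,
$$\mu_{T+Y}(c)=\mu(c)+J(Y)+o(\|Y\|_{C^{1+\alpha}}),\qquad J(Y)=\sum_{n\ge1}\mu\big(d(c\circ T^n)\,(DT)^{-1}Y\big),\tag{1}$$
and $J$ is bounded on $C^{1+\alpha}$. Moreover, $J=0$ if and only if $dc$ vanishes at every point of $\Lambda$. For Anosov maps this means that $c$ is constant.

The series in (1) is the response formula of [FP] with the resolvent expanded.

Put $m_r(x)=\mu(B(x,r))$. The lower generalised dimensions of $\mu$ are
$$D_q=\liminf_{r\to0}\frac{\log\int m_r^{q-1}\,d\mu}{(q-1)\log r}\quad(1<q<\infty),\qquad D_\infty=\liminf_{r\to0}\frac{\log\sup m_r}{\log r}.$$
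They lie in $[d_u,d]$, and $D_2$ is the correlation dimension. Throughout, $1/p+1/q=1$. Define
$$s_p=1+\frac{d-D_q}{p}\qquad(1\le p<\infty).$$

**Theorem 2 (the critical exponent).** Let $1<p<\infty$.

**(a)** $J$ is bounded on $W^{s,p}$ for every $s>s_p$.

**(b)** $J$ is unbounded on $W^{s,p}$ for every $s<s_p$ in each of these cases:

* (i) $d_u=1$, and $c|_\Lambda$ is not cohomologous to a constant;
* (ii) $T$ is Anosov and preserves a smooth volume, and $c$ is not cohomologous to a constant;
* (iii) $T$ is $C^\infty$, and $c$ lies in a residual subset of $C^\infty(\mathbb T^d)$ that depends only on $T$.

**(c)** In case (ii), $J$ is bounded on $W^{s,p}$ if and only if $s>1$. In case (i), for $0<s<1+d/2$, $J$ is bounded on $H^s$ if and only if
$$\iint|x-y|^{2s-2-d}\,d\mu(x)\,d\mu(y)<\infty.$$

The hypothesis on $c$ in (i) and (ii) is necessary; see the remark in §7.

Write $\|Y\|_{H^s}^2=\sum_kw(k)|\hat Y(k)|^2$, where $w$ is any positive even elliptic symbol of order $2s$. The norms used in [FP] are of this form. Let $\hat J(k)\in\mathbb C^d$ have components $J(e^{-2\pi ik\cdot x}\mathbf e_j)$, where $\mathbf e_j$ are the coordinate vectors.

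**Theorem 3 (the maximiser).** Suppose that $dc$ does not vanish identically on $\Lambda$. For $1<p<\infty$ and $s>s_p$, $J$ has a unique maximiser in the unit ball of $W^{s,p}$. For $p=2$ it is
$$Y_s=\frac1{\nu_s}\sum_{k\in\mathbb Z^d}\frac{\hat J(k)}{w(k)}e^{2\pi ik\cdot x},\qquad \nu_s^2=\sum_k\frac{|\hat J(k)|^2}{w(k)}.$$
For $t>0$, we have $Y_s\in H^t$ if $t<2s-s_2$, and $Y_s\in C^t$ if $t<2s-s_1$. In cases (i)–(iii), each membership fails when the corresponding inequality is reversed.

In particular, if $s>1+(d-D_\infty)/2$, then $Y_s\in C^{1+\alpha}$ for some $\alpha>0$, and $\frac d{d\delta}\big|_{0}\,\mu_{T+\delta Y_s}(c)=\nu_s$.

Thus for volume-preserving Anosov maps the critical exponent is $1$ in every dimension. For every $s>1$, the maximiser is then a genuine perturbation with a true linear response.

**Theorem 4 (the two-torus).** Let $T$ be an Anosov diffeomorphism of $\mathbb T^2$, and let $c$ not be cohomologous to a constant. Let $\tau$ be the unique root of the pressure equation
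$$P\big(-2\log|DT|_{E^u}|-\tau\log|DT|_{E^s}|\big)=0.$$
Then $0<\tau\le1$, and the following hold.

**(a)** $J$ is bounded on $H^s$ if and only if $s>s_2=(3-\tau)/2$.

**(b)** For $s>s_2$ and large $R$, the $H^s$ distance from $Y_s$ to the trigonometric polynomials with frequencies $|k|\le R$ is $\asymp R^{-(s-s_2)}$.

**(c)** For $s\ge3/2$, $Y_s$ exists and belongs to $C^{1+\alpha}$ for some $\alpha>0$. For every $s<3/2$ there is a $C^\infty$ Anosov map for which $J$ is unbounded on $H^s$ for all such $c$.

Here $\asymp$ means that the ratio is bounded above and below by positive constants. Part (b) concerns the exact Fourier coefficients, so it limits the accuracy of any scheme using these modes. We do not analyse the particular scheme of [FP].

## 2. Standard facts

We use the following results; see [B, KH, PP, CPZ]. The norm of $C^\gamma(\Lambda)$ is written $\|\cdot\|_{C^\gamma}$, and $\|\cdot\|_q$ is the Lebesgue $L^q$ norm on $\mathbb T^d$.

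**(S1) Geometry.** There is $\lambda<1$ with $\|DT^n|_{E^s}\|,\|DT^{-n}|_{E^u}\|\le C\lambda^n$. The projections $P^u,P^s$ are Hölder. The set $\Lambda$ has local product structure and contains its unstable manifolds. Each $W^u_{\rm loc}(x)$ has a parametrisation
$$\sigma_x(e)=x+e+O(|e|^2),\qquad e\in E^u_x.$$
If $T$ is $C^\infty$, the derivatives of $\sigma_x$ of each order are bounded uniformly in $x$. Stable manifolds of periodic points meet $\Lambda$ densely. Finally, $\operatorname{supp}\mu=\Lambda$ and $m_r\le Cr^{d_u}$.

**(S2) Structural stability.** If $S$ is $C^1$ close to $T$, there is a conjugacy $h$ from $\Lambda$ to the attractor of $S$, with $S\circ h=h\circ T$. It is Hölder with uniform exponent and constant, and $h\to\mathrm{id}$ uniformly as $S\to T$. If $S$ is $C^{1+\alpha}$, then $\mu_S$ is the unique equilibrium state of $\varphi_S=-\log|\det DS|_{E^u_S}|$, and $P(\varphi_S)=0$.

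**(S3) Thermodynamics.** The pressure is analytic on $C^\gamma(\Lambda)$, and its derivative is the equilibrium state. Also
$$D^2P(\varphi_T)(c,\psi)=\sum_{n\in\mathbb Z}\mu(\bar c\circ T^n\,\psi),\qquad|\mu(\bar c\circ T^n\,\psi)|\le C\theta^{|n|}\|c\|_{C^1}\|\psi\|_{C^\gamma},$$
where $\theta=\theta(\gamma)<1$. Equilibrium states have the Gibbs property on cylinders and on Bowen balls.

**(S4) Mixing given the past.** Fix a fine Markov partition, and let $\xi$ be the partition of $\Lambda$, mod $0$, by itineraries at times $\le0$. Its atoms lie in local unstable manifolds, and
$$\|\mathbb E_\mu(\bar c\circ T^n\mid\xi)\|_{L^\infty(\mu)}\le C\theta^n\|c\|_{C^1}\qquad(n\ge0).$$
This follows from exponential $\psi$-mixing of Gibbs measures [B, proof of Proposition 1.14], after approximating $c\circ T^n$ by a function of the symbols at times in $[n/2,3n/2]$.

**(S5) Livšic theorems [L].** A Hölder function is a Hölder coboundary if all its periodic sums vanish. The same holds if it equals a measurable coboundary $\mu$-almost everywhere.

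We also need an elementary observation.

**Lemma 5.** Let $\mathcal Kf=a\cdot f\circ T^{\pm1}$ act on sections of a Hölder vector bundle over $\Lambda$, with $a$ Hölder. If $\|\mathcal K^n\|_{C^0\to C^0}\le C\lambda^n$, then $\|\mathcal K^n\|_{C^\gamma\to C^\gamma}$ decays exponentially for all small $\gamma>0$.

*Proof.* Write $\mathcal K^nf=a_n\cdot f\circ T^{\pm n}$. Then $\|a_n\|_{C^0}\le C\lambda^n$ and $\|a_n\|_{C^{\gamma_0}}\le CK^n$, for some $\gamma_0>0$ and some large $K$. Interpolation bounds the operator norm by $C(\lambda^{1-\gamma/\gamma_0}K^{\gamma/\gamma_0+\gamma})^n$. ∎

Let $T_*v=(DT\,v)\circ T^{-1}$ on vector fields and $T^*\omega=(\omega\circ T)DT$ on covector fields. By Lemma 5, $I-T_*$ is invertible on $C^0$, and on $C^\gamma$ for small $\gamma$, with
$$(I-T_*)^{-1}=\sum_{n\ge0}T_*^nP^s-\sum_{n<0}T_*^nP^u.\tag{2}$$
Likewise $I-T^*$ is invertible on these spaces.

## 3. Proof of Theorem 1

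We use the conjugacy and pressure method of [KKPW, C, R]. The additional point is that the remainder need only be small in a Hölder space of very small exponent, and interpolation provides this.

Define Hölder covector fields on $\Lambda$ by
$$b(e)=\operatorname{tr}\big(P^u(DT)^{-1}D^2T(e,\cdot)\big),\qquad\omega=(I-T^*)^{-1}b.$$
For a $C^1$ field $Z$ near $\Lambda$, put
$$\operatorname{div}_uZ=\operatorname{tr}(P^uDZ)+\omega(Z).$$
This is the unstable divergence in the form given by Ni and Tong [NT] and used in [GN]. We derive the properties we need.

We may assume $\alpha\le\beta$. Let $S=T+Y$, $\varepsilon=\|Y\|_{C^{1+\alpha}}$ and $Z=(DT)^{-1}Y$.

**Step 1: the conjugacy.** Write $h=\mathrm{id}+\tilde v$. The equation $S\circ h=h\circ T$ gives
$$\tilde v\circ T-DT\,\tilde v=Y+O(|\tilde v|^2+\varepsilon|\tilde v|).$$
Let $v$ solve $v\circ T-DT\,v=Y$, that is, $v=T_*(Z+v)$. Since $\|\tilde v\|_{C^0}\to0$, (2) gives first $\|\tilde v\|_{C^0}\le C\varepsilon$ and then $\|\tilde v-v\|_{C^0}\le C\varepsilon^2$. Also $\|v\|_{C^\gamma}\le C\varepsilon$ for small $\gamma$. Hence
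$$Q_Y:=DS\circ h=DT+\dot Q+\mathcal R,\qquad\dot Q=DY+D^2T(v,\cdot),\qquad\|\mathcal R\|_{C^0}\le C\varepsilon^{1+\alpha}.$$
By (S2), $\|\mathcal R\|_{C^{\gamma_0}}\le C$ for some $\gamma_0>0$. For small enough $\gamma$ we therefore have
$$\|\dot Q\|_{C^\gamma}\le C\varepsilon,\qquad\|\mathcal R\|_{C^\gamma}\le C\varepsilon^{(1+\alpha)(1-\gamma/\gamma_0)}=o(\varepsilon).\tag{3}$$

**Step 2: the potential.** Let $Q$ be a matrix function that is $C^\gamma$ close to $DT$. Write it in blocks with respect to the splittings at $x$ and $Tx$. The graph of $\Theta:E^u\to E^s$ is $Q$-invariant exactly when
$$(\Theta\circ T)(Q_{uu}+Q_{us}\Theta)-Q_{su}-Q_{ss}\Theta=0.$$
This is a polynomial equation on $C^\gamma$ sections. At $(DT,0)$ its $\Theta$-derivative is invertible, by Lemma 5 applied to $\Theta\mapsto(DT_{ss}\,\Theta\,(DT_{uu})^{-1})\circ T^{-1}$. The implicit function theorem gives a solution $\Theta_Q$ depending smoothly on $Q$.

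Put $\Phi(Q)=-\log|\det(Q_{uu}+Q_{us}\Theta_Q)|$. The map $\Phi$ is smooth into $C^\gamma$. Since $Q_{us}\Theta_Q$ is quadratically small, (3) gives
$$\Phi(Q_Y)=\varphi_T-\psi_Y+o(\varepsilon)\ \text{ in }C^\gamma,\qquad\psi_Y=\operatorname{tr}\big(P^u(DT)^{-1}\dot Q\big).\tag{4}$$

The graph of $\Theta_{Q_Y}$ is invariant and lies in the unstable cone, so it is $E^u_S\circ h$. Thus $\Phi(Q_Y)$ differs from $\varphi_S\circ h$ by the coboundary of the log-Jacobian of $I+\Theta_{Q_Y}$. It follows that $P(\Phi(Q_Y))=0$ and $\mu_S=h_*\tilde\mu$, where $\tilde\mu$ is the equilibrium state of $\Phi(Q_Y)$.

Using $DY=DT\,DZ+D^2T(Z,\cdot)$ and $T_*(Z+v)=v$, we find
$$\psi_Y=\operatorname{tr}(P^uDZ)+b(Z+v)=\operatorname{div}_uZ+\omega(v)-\omega(v)\circ T.\tag{5}$$

**Step 3: integration by parts.** Since $P(\Phi(Q_Y))=0$, (4) and (5) give $\mu(\operatorname{div}_uZ)=o(\varepsilon)$. By linearity, $\mu(\operatorname{div}_uZ)=0$. By density this holds for every $C^1$ field $Z$. Applying it to $fZ$ gives
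$$\mu\big(df(P^uZ)\big)=-\mu(f\operatorname{div}_uZ)\qquad(f\in C^1).\tag{6}$$

**Step 4: the derivative.** We have
$$\mu_S(c)=\tilde\mu(c\circ h)=\tilde\mu(c)+\tilde\mu(dc(v))+o(\varepsilon).$$
The functions $dc(v)/\varepsilon$ form a precompact set in $C^0$, and $\tilde\mu\to\mu$ weakly. So $\tilde\mu(dc(v))=\mu(dc(v))+o(\varepsilon)$. By (2),
$$\mu(dc(v))=\sum_{n\ge1}\mu\big(d(c\circ T^n)P^sZ\big)-\sum_{n\le0}\mu\big(d(c\circ T^n)P^uZ\big).$$
By (S3) and (4)–(6), since the coboundary in (5) telescopes,
$$\tilde\mu(c)=\mu(c)+\sum_{n\in\mathbb Z}\mu\big(d(c\circ T^n)P^uZ\big)+o(\varepsilon).$$
Adding these identities proves (1).

By (6), we may also write
$$J(Y)=\mu(\eta(Z))-\Xi(\operatorname{div}_uZ),\tag{7}$$
where
$$\eta=\sum_{n\ge1}d(c\circ T^n)P^s,\qquad\Xi(\psi)=\sum_{n\ge1}\mu(\bar c\circ T^n\,\psi).$$
Here $|\eta|\le C\|c\|_{C^1}$, and $\Xi$ is bounded on $C^\gamma$. So $J$ is bounded on $C^{1+\alpha}$.

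**Step 5: nondegeneracy.** If $dc=0$ on $\Lambda$, every term of the series in (1) vanishes. Conversely, suppose that $J$ vanishes on smooth fields. By mollification it vanishes on $C^{1+\beta}$ fields. As in [K], take an infinitesimal conjugacy $Y=V\circ T-DT\,V$ with $V$ smooth. The series in (1) telescopes to $\mu(dc(V))$. Since $V$ is arbitrary, $dc=0$ on $\operatorname{supp}\mu=\Lambda$. ∎

## 4. The response at scale $r$

Fix a small $\gamma>0$, depending only on $T$, such that $P^u$, $\omega$ and $D^2T$ are $\gamma$-Hölder. Fix a radial $\phi\in C_c^\infty(B(0,2))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1)$. For small $r$, put $\phi_{z,r}(y)=\phi((y-z)/r)$ and define
$$j_r(z)\cdot e=J(\phi_{z,r}\,e)\quad(e\in\mathbb R^d),\qquad M_r(z)=\mu(\phi_{z,r}),\qquad G_r(z)=\Xi(\phi_{z,r}).$$
Our aim is to compare $r\|j_r\|_q$ with $\|m_r\|_q$.

Covering a large ball by small ones, and using Fubini's theorem, gives
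$$\|m_{Ar}\|_q\le CA^d\|m_r\|_q\quad(A\ge1),\qquad\|m_r\|_q\ge C^{-1}r^d,\qquad\|m_r\|_q^q\asymp r^d\!\int m_r^{q-1}d\mu.\tag{8}$$
The last relation is for $q<\infty$. Hence, for $1<q\le\infty$,
$$\limsup_{r\to0}\frac{\log(r^{-d}\|m_r\|_q)}{\log(1/r)}=s_p-1.\tag{9}$$

Let $L=\lceil K_0\log(1/r)\rceil$, with $K_0$ so large that $\max(\theta,\lambda)^L\le r^{d+2}$. By (S3),
$$\Big|\Xi(\psi)-\sum_{n=1}^L\mu(\bar c\circ T^n\,\psi)\Big|\le C\|c\|_{C^1}r^{d+2}\|\psi\|_{C^\gamma}.\tag{10}$$
In particular,
$$|\Xi(\psi)|\le C\|c\|_{C^1}\big(L\,\mu(|\psi|)+r^{d+2}\|\psi\|_{C^\gamma}\big).\tag{11}$$

Take $Y=\phi_{z,r}e$ with $|e|=1$. Then $|\operatorname{div}_uZ|\le Cr^{-1}1_{B(z,2r)}$ and $\|\operatorname{div}_uZ\|_{C^\gamma}\le Cr^{-2}$. So (7) and (11) give $r|j_r(z)|\le C\|c\|_{C^1}(Lm_{2r}(z)+r^{d+1})$. By (8) we obtain the general upper bound
$$r\|j_r\|_q\le C\|c\|_{C^1}L\,\|m_r\|_q.\tag{12}$$

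The lower bounds rest on the next lemma. It says that along unstable directions $M_r$ is almost constant, while the variation of $G_r$ is controlled by $j_r$.

For $1\le A\le r^{-1/4}$ and $x\in\Lambda$, put
$$H(x)=r^{1-d}\int_{B(x,2Ar)}|j_r(z)|\,dz,\qquad\mathcal E(x)=A^2\big(Lr^\gamma m_{24Ar}(x)+r^{d+1}\big).$$

**Lemma 6.** Let $x\in\Lambda$ and $e\in E_x^u$ with $|e|\le Ar$. For $z\in B(x,r/2)$ and $r'\in\{r,6r\}$,
$$|M_{r'}(z+e)-M_{r'}(z)|\le C\mathcal E(x)/L.\tag{13}$$
Moreover,
$$\frac1{|B(x,r/2)|}\int_{B(x,r/2)}|G_r(z+e)-G_r(z)|\,dz\le CAH(x)+C\|c\|_{C^1}\mathcal E(x).\tag{14}$$
The constants do not depend on $A,r,x,c$.

*Proof.* Let $e_0\in E_x^u$ be a unit vector and let $z'\in B(x,2Ar)$. Take $Y=\phi_{z',r}\,DT(x)e_0$. Then $Z=\phi_{z',r}W$, where $W(y)=DT(y)^{-1}DT(x)e_0$. The field $P^uW$ is Hölder and equals $e_0$ at $x$. Therefore
$$\operatorname{div}_uZ=d\phi_{z',r}(e_0)+\zeta,\qquad|\zeta|\le Cr^{-1}(Ar)^\gamma1_{B(x,4Ar)},\qquad\|\zeta\|_{C^\gamma}\le Cr^{-2}.$$
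Differentiating $\phi_{z',r}$ with respect to $z'$ in the direction $e_0$ gives $-d\phi_{z',r}(e_0)$. So $\mu(\operatorname{div}_uZ)=0$ and (7) become
$$\partial_{e_0}M_r(z')=\mu(\zeta),\qquad\partial_{e_0}G_r(z')=j_r(z')\cdot DT(x)e_0-\mu(\eta(Z))+\Xi(\zeta).$$

Integrate the first identity along the segment from $z$ to $z+e$. This gives (13) for $r'=r$, and the same computation applies to $r'=6r$. For (14), integrate the second identity along the segment, bound $\Xi(\zeta)$ by (11), and average over $z$. ∎

We will pass from inequalities on $\Lambda$ to $L^q$ norms as follows. For $F\ge0$ on $\Lambda$, let $\|F\|_*$ be the $L^q$ norm of
$$z\mapsto\sup\{F(x):x\in\Lambda\cap B(z,r/4)\},$$
with $\sup\emptyset=0$. Then $\|m_{r/2}\|_*\ge\|m_{r/4}\|_q$. By (8) and Young's inequality,
$$\begin{gathered}\|m_{r/2}\|_*\ge C^{-1}\|m_r\|_q,\qquad\|m_{12r}\|_*\le C\|m_r\|_q,\\ \|H\|_*\le CA^dr\|j_r\|_q,\qquad\|\mathcal E\|_*\le CA^{d+2}Lr^\gamma\|m_r\|_q.\end{gathered}\tag{15}$$

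## 5. One-dimensional unstable bundle

**Proposition 7.** In case (i), $r\|j_r\|_q\asymp\|m_r\|_q$ for $1<q\le\infty$ and all small $r$.

Constants in this section may depend on $c$, but not on $A,r,x$. Put
$$u_n(x)=|DT^n|_{E_x^u}|,\qquad N(x,r)=\min\{n\ge0:ru_n(x)\ge1\},\qquad\Sigma(x,r)=\sum_{n=1}^{N(x,r)}\bar c(T^nx).$$

Let $N=N(x,r)$ and $y\in\Lambda\cap B(x,4r)$. Slide $y$ along its stable manifold to $W^u_{\rm loc}(x)$, and use bounded distortion on unstable curves. This gives $|T^ny-T^nx|\le C\lambda^{N-n}$ for $0\le n\le N$. Consequently
$$u_n(y)\asymp u_n(x)\quad(0\le n\le N),\qquad\sum_{n=1}^N\bar c(T^ny)=\Sigma(x,r)+O(1).\tag{16}$$

**Lemma 8.** Let $\psi$ be a function on $\Lambda$ supported in $B(x,4r)$, with $|\psi|\le1$ and $|\psi(y)-\psi(y')|\le(|y-y'|/r)^\gamma$. Then
$$\sum_{n>N(x,r)}|\mu(\bar c\circ T^n\,\psi)|\le Cm_{5r}(x).$$

*Proof.* Let $k=\lfloor(n-N)/2\rfloor$ and $\psi_k=\mathbb E_\mu(\psi\mid T^{-(N+k)}\xi)$. By (16), the atoms of this partition that meet $B(x,4r)$ have diameter at most $Cr\lambda^k$. So for $k$ larger than a constant,
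$$|\psi_k|\le1_{B(x,5r)},\qquad|\psi-\psi_k|\le C\lambda^{\gamma k}1_{B(x,5r)}.$$
By (S4),
$$|\mu(\bar c\circ T^n\,\psi)|\le C(\theta^{n-N-k}+\lambda^{\gamma k})\,m_{5r}(x),$$
and these bounds are summable. Each of the boundedly many remaining terms is at most $Cm_{5r}(x)$. ∎

**Lemma 9.** There is $a_0>0$ with the following property. For every $x\in\Lambda$ and $1\le A\le r^{-1/4}$, there are $e_\pm\in E_x^u$ with $|e_\pm|\le Ar$ such that the points $y_\pm=\sigma_x(e_\pm)$ satisfy
$$\Sigma(y_+,r)-\Sigma(y_-,r)\ge a_0\log A-C.$$

*Proof.* For a periodic orbit, let $a$ and $\chi>0$ be the averages of $\bar c$ and $\log u_1$. Suppose that $a/\chi$ had the same value $\kappa$ on all periodic orbits. By (S5), $\bar c-\kappa\log u_1$ would be a coboundary. Integration against $\mu$ would give $\kappa=0$, contrary to the hypothesis on $c$. So there are periodic points $o_\pm$ with
$$a_0:=a_+/\chi_+-a_-/\chi_->0.$$

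Let $N_0=N(x,Ar)$. By (16), $T^{N_0}\sigma_x(\{|e|\le Ar\})$ is an unstable arc whose length is bounded below. By (S1), a fixed compact piece of $W^s(o_\pm)$ meets every such arc. So we can choose $y_\pm$ with
$$|T^{N_0+k}y_\pm-T^ko_\pm|\le C\lambda^k\qquad(k\ge0).$$
Together with (16) at scale $Ar$, this gives
$$\log u_{N_0+k}(y_\pm)=-\log(Ar)+k\chi_\pm+O(1),\qquad\sum_{n=1}^{N_0+k}\bar c(T^ny_\pm)=\Sigma(x,Ar)+ka_\pm+O(1).$$
Hence $N(y_\pm,r)=N_0+(\log A)/\chi_\pm+O(1)$, and
$$\Sigma(y_\pm,r)=\Sigma(x,Ar)+(a_\pm/\chi_\pm)\log A+O(1).$$
Subtracting proves the lemma. ∎

*Proof of Proposition 7.*

**Upper bound.** If $B(z,2r)$ misses $\Lambda$, then $j_r(z)=0$. Otherwise choose $x\in\Lambda\cap B(z,2r)$, let $N=N(x,r)$, and apply (1) to $Y=\phi_{z,r}e$ with $|e|=1$.

For $n\le N$, (16) gives $|d(c\circ T^n)|\le Cu_n\le C\lambda^{N-n}/r$ on $\Lambda\cap\operatorname{supp}Y$. For $n>N$, (6) shows that the $n$th term equals
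$$\mu\big(d(c\circ T^n)P^sZ\big)-\mu(\bar c\circ T^n\operatorname{div}_uZ).$$
The first part is $O(\lambda^nm_{2r}(z))$. For the second, apply Lemma 8 to $r\operatorname{div}_uZ/C$. Summing gives $r|j_r(z)|\le Cm_{7r}(z)$, and (8) gives the upper bound.

**Lower bound.** Let $x\in\Lambda$, take $e_\pm,y_\pm$ from Lemma 9, and let $z\in B(x,r/2)$. Since $(Ar)^2=o(r)$, we have $|z+e_\pm-y_\pm|\le r$. Split the series for $G_r(z+e_\pm)$ at $N(y_\pm,r)$. By (16) and Lemma 8,
$$G_r(z+e_\pm)=M_r(z+e_\pm)\,\Sigma(y_\pm,r)+O(m_{5r}(y_\pm)).$$

Since $|\Sigma(y_\pm,r)|\le CL$, (13) lets us replace $M_r(z+e_\pm)$ by $M_r(z)$ at a cost of $C\mathcal E(x)$. Also, by (13),
$$m_{5r}(y_\pm)\le M_{6r}(x+e_\pm)\le m_{12r}(x)+C\mathcal E(x).$$
Finally, $M_r(z)\ge m_{r/2}(x)$. So for large $A$,
$$G_r(z+e_+)-G_r(z+e_-)\ge(a_0\log A-C)\,m_{r/2}(x)-Cm_{12r}(x)-C\mathcal E(x).$$

Average over $z$ and apply (14) to $e_+$ and $e_-$. Then take $\|\cdot\|_*$ and use (15). The result is
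$$\big(C^{-1}\log A-C-CA^{d+2}Lr^\gamma\big)\|m_r\|_q\le CA^{d+1}r\|j_r\|_q.$$
Fix $A$ large, and then let $r$ be small. ∎

## 6. Generic observables in any dimension

When $d_u>1$, images of small balls can be very thin, and the proof of Lemma 8 fails. We replace it by a counting argument with nonnegative observables. In this section $T$ is $C^\infty$, and a superscript indicates the observable.

The following lemma uses the rescaling idea of Yomdin [Y]. Let $K=\sup_U\|DT\|>1$.

**Lemma 10.** For every $\kappa>0$ and every sufficiently small $\epsilon_0>0$, there is $C$ with the following property. Let $\mathcal B\subset E_x^u$ be the ball of radius $\delta\le\epsilon_0$ about $0$. If $\operatorname{diam}T^n\sigma_x(\mathcal B)\le\epsilon_0$ for $0\le n\le N$, then
$$\sup_{\mathcal B}\|D(T^N\sigma_x)\|\le Ce^{\kappa N}/\delta.$$

*Proof.* Fix integers $k,l$. For $ln\le N$, put $F_n=\epsilon_0^{-1}(T^{ln}\sigma_x-T^{ln}x)$. Then $|F_n|\le1$ on $\mathcal B$, and $F_{n+1}=g_n\circ F_n$, where
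$$g_n(y)=\epsilon_0^{-1}\big(T^l(T^{ln}x+\epsilon_0y)-T^{l(n+1)}x\big).$$
If $\epsilon_0$ is small in terms of $k$ and $l$, then $\|D^ig_n\|\le K^l$ on the unit ball for $1\le i\le k$.

Let
$$R_n=\max\Big(\delta^{-1},\ \max_{1\le i\le k}\sup_{\mathcal B}\|D^iF_n\|^{1/i}\Big).$$
Then $R_0\le C/\delta$, and the chain rule gives $\|D^kF_{n+1}\|\le C_kK^lR_n^k$. Since $|F_{n+1}|\le1$, the interpolation inequality on a ball gives
$$\sup_{\mathcal B}\|D^iF_{n+1}\|\le C_k\Big(\delta^{-i}+\sup_{\mathcal B}\|D^kF_{n+1}\|^{i/k}\Big).$$
Thus $R_{n+1}\le C_k'K^{l/k}R_n$, with $C_k'$ independent of $l$. Choose $k$, and then $l$, so that $C'_kK^{l/k}\le e^{\kappa l}$. The remaining iterates, fewer than $l$ of them, cost a constant factor. ∎

**Proposition 11.** Let $1<q\le\infty$, let $\varepsilon>0$ be small, and put $A=r^{-\varepsilon}$. For every small $r$ there is $c\in C^\infty$ such that $\|c\|_{C^k}\le C_kA^k$ for all $k$, and
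$$\|m_r\|_q\le CA^{2d+1}\,r\|j_r^c\|_q.$$

*Proof.* Put $\ell=A^{-1/2}$. Apply Lemma 10 with $\kappa=\varepsilon/(8K_0)$, so that $e^{\kappa L}\le A^{1/4}$.

**Step 1: geometry.** Let $x\in\Lambda$, and let $\mathcal B\subset E_x^u$ have radius $Ar$. Let $N$ be the largest integer for which the hypothesis of Lemma 10 holds. Since $T$ expands unstable manifolds, $1\le N\le L$ for small $r$. By Lemma 10, $T^N\sigma_x$ is $CA^{-3/4}r^{-1}$-Lipschitz on $\mathcal B$. By maximality of $N$, its image has diameter at least $\epsilon_0/K$.

Let $\mathcal B'$ be the concentric ball of radius $(A-C_1)r$, where $C_1$ is a large constant. The set $\Gamma=T^N\sigma_x(\mathcal B')$ is connected and has diameter at least $\epsilon_0/(2K)$.

Let $e\in\mathcal B'$ and $y\in\Lambda\cap B(x+e,3r)$. By local product structure, $W^s_{\rm loc}(y)$ contains a point $\sigma_x(e')$ with $|e'-e|\le C_1r$. In particular $e'\in\mathcal B$, and so
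$$|T^Ny-T^N\sigma_x(e)|\le Cr+CA^{-3/4}\le\ell.\tag{17}$$

**Step 2: the observables.** Let $\mathcal A$ be a maximal $\ell$-separated subset of $\mathbb T^d$, chosen independently of $x$. For $a\in\mathcal A$, put $c_a=\phi_{a,2\ell}$. Then
$$\#\mathcal A\le C\ell^{-d},\qquad\sum_ac_a\le C,\qquad\|c_a\|_{C^k}\le C_k\ell^{-k}.$$

Let $\mathcal A_x$ consist of the points of $\mathcal A$ within distance $\ell$ of $\Gamma$. Their $\ell$-balls cover the connected set $\Gamma$, so $\#\mathcal A_x\ge\epsilon_0/(4K\ell)$.

For $a\in\mathcal A_x$, choose $e_a\in\mathcal B'$ with $|T^N\sigma_x(e_a)-a|\le\ell$. For every $z\in B(x,r/2)$, (17) shows that $c_a\circ T^N=1$ on $\Lambda\cap\operatorname{supp}\phi_{z+e_a,r}$.

**Step 3: counting.** Since $c_a\ge0$ and $1\le N\le L$, (10) gives
$$G_r^{c_a}(z+e_a)\ge\big(1-L\mu(c_a)\big)M_r(z+e_a)-C\ell^{-1}r^{d+1},$$
$$G_r^{c_a}(z)\le\sum_{n=1}^L\mu(c_a\circ T^n\,\phi_{z,r})+C\ell^{-1}r^{d+1}.$$
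Use (13) to replace $M_r(z+e_a)$ by $M_r(z)$. Subtract, sum over $\mathcal A_x$, and use $\sum_ac_a\le C$. This gives
$$\sum_{a\in\mathcal A_x}\big(G_r^{c_a}(z+e_a)-G_r^{c_a}(z)\big)\ge(\#\mathcal A_x-CL)M_r(z)-C\ell^{-d-1}\mathcal E(x).$$

The number $\#\mathcal A_x$ is at least a constant times $r^{-\varepsilon/2}$, whereas $L$ is logarithmic in $1/r$. So $\#\mathcal A_x-CL\ge1$ for small $r$. Averaging over $z$ and using (14), we get
$$m_{r/2}(x)\le CA\sum_{a\in\mathcal A}H^{c_a}(x)+C\ell^{-d-1}\mathcal E(x).$$
By (15) and $\ell^{-1}\le A$,
$$\|m_r\|_q\le CA^{2d+1}\max_{a}r\|j_r^{c_a}\|_q+CA^{2d+3}Lr^\gamma\|m_r\|_q.$$
If $(2d+3)\varepsilon<\gamma$, the last term can be absorbed for small $r$. ∎

## 7. Proofs of Theorems 2 and 3

The function $r^{-d}j_r$ is the convolution of the distribution $J$ with $r^{-d}\phi(\cdot/r)$. We use two standard facts about Besov spaces [T]:

* For $t>0$, $J\in B^{-t}_{q,\infty}$ if and only if $\sup_{r<r_0}r^{t-d}\|j_r\|_q<\infty$. This is the characterisation by local means.
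* For $t<s$ and $1<q<\infty$, we have $B^{-t}_{q,\infty}\subset W^{-s,q}=(W^{s,p})^*\subset B^{-s}_{q,\infty}$.

Put
$$t_q=\limsup_{r\to0}\frac{\log(r^{-d}\|j_r\|_q)}{\log(1/r)}.$$
By (9) and (12), $t_q\le s_p$. This proves Theorem 2(a). For (b), it suffices to show that $t_q=s_p$ for $1<q\le\infty$ in each of the three cases. We prove (c) along the way.

**Case (i).** The equality $t_q=s_p$ follows from Proposition 7 and (9). For $s>0$,
$$\int_0^{r_0}r^{2s}|\hat\phi(rk)|^2\,\frac{dr}r\asymp(1+|k|)^{-2s}.$$
Parseval's identity, Proposition 7 and (8) therefore give
$$\|J\|_{H^{-s}}^2\asymp\int_0^{r_0}r^{2s-2d}\|j_r\|_2^2\,\frac{dr}r\asymp\int_0^{r_0}r^{2s-2-d}\Big(\int m_r\,d\mu\Big)\frac{dr}r.\tag{18}$$
For $s<1+d/2$, Fubini's theorem turns finiteness of the last integral into the energy condition in (c).

**Case (ii).** Here $\mu=\rho\,dx$ with $\rho$ smooth and positive, so $s_p=1$. Suppose that $J$ is bounded on $W^{1,p}$ for some $1<p<\infty$. By mollification, the bound also holds for $C^{1+\beta}$ fields.

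For smooth $\psi$, put
$$V=\nabla\Delta^{-1}\big(\rho(\psi-\mu(\psi))\big),\qquad Y=\rho^{-1}DT\,V.$$
Integration by parts in (1) gives $J(Y)=-\Xi(\psi)$. Elliptic regularity gives $\|Y\|_{W^{1,p}}\le C\|\psi\|_p$. Hence there is $g\in L^q$ with $\Xi(\psi)=\mu(g\psi)$ for all smooth $\psi$, and so for all $\psi\in C^1$.

The identity $\Xi(\psi\circ T)=\Xi(\psi)+\mu(\bar c\psi)$ now gives $\bar c=g\circ T^{-1}-g$ almost everywhere. By (S5), this contradicts the hypothesis on $c$. So $J$ is unbounded on $W^{1,p}$. This proves (c) and gives $t_q=1$ for finite $q$. Since $t_\infty\ge t_2$, also $t_\infty=1$.

**Case (iii).** Fix $q$, a number $t<s_p$ and an integer $n$. The set
$$\{c\in C^\infty:\ r^{t-d}\|j_r^c\|_q\le n\text{ for all }r<r_0\}$$
is closed, convex and symmetric. If it had an interior point, it would contain a neighbourhood of $0$. Then $r^{t-d}\|j_r^c\|_q\le C\|c\|_{C^k}$ for some $k$ and all $c$ and $r<r_0$. Proposition 11 would give
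$$r^{-d}\|m_r\|_q\le Cr^{1-t-\varepsilon(2d+1+k)}$$
for every small $\varepsilon$ and all small $r$, contradicting (9). So the set is nowhere dense.

Remove these sets for all $n$, all rational $t<s_p$, and all $q$ that are rational or infinite. On the remaining residual set, $t_q=s_p$ for these $q$. By Hölder's inequality and (9), both sides are convex functions of $1/q$. So they agree for every $1<q\le\infty$. This proves Theorem 2. ∎

**Remark.** If $c|_\Lambda$ is cohomologous to a constant, then $\tilde\mu(c)=\mu(c)$ in Step 4 of §3. Hence $|J(Y)|=|\mu(dc(v))|\le C\mu(|Y|)$, and $|j_r|\le Cm_{2r}$. Thus $J$ is bounded on $W^{s,p}$ already for $s>s_p-1$.

*Proof of Theorem 3.* By Theorems 1 and 2, $J$ is a nonzero bounded functional on the uniformly convex space $W^{s,p}$. It therefore has a unique maximiser in the unit ball.

For $p=2$, we have $J(Y)=\sum_k\hat Y(k)\cdot\overline{\hat J(k)}$. The Cauchy–Schwarz inequality gives the formula for $Y_s$, and $J(Y_s)=\nu_s$.

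The Fourier multiplier $1/w$ is an isomorphism from $B^{-t}_{q,\infty}$ to $B^{2s-t}_{q,\infty}$. The regularity statements thus follow from $t_2\le s_2$ and $t_\infty\le s_1$, with equality in cases (i)–(iii).

Finally, $s>1+(d-D_\infty)/2$ means that $2s-s_1>1$. Then $Y_s\in C^{1+\alpha}$ for some $\alpha>0$. Its mollifications converge in both $H^s$ and $C^{1+\alpha/2}$. So the derivative given by Theorem 1 equals $\nu_s$. ∎

## 8. Proof of Theorem 4

Put $a^u=\log|DT|_{E^u}|$ and $a^s=\log|DT|_{E^s}|$. The function $t\mapsto P(-2a^u-ta^s)$ is continuous and increases strictly to $+\infty$. It is negative at $0$, because $P(-a^u)=0$. So it has a unique root $\tau>0$.

Pressure formulas for generalised dimensions are known [S, PW]. To settle the endpoint we need the two-sided estimate
$$\int m_r\,d\mu\asymp r^{1+\tau},\tag{19}$$
which we now prove.

Let $n=n(x,r)$ be the least nonnegative integer with $r\,|DT^{-n}|_{E_x^s}|\ge1$. Both bundles are one-dimensional. By local product structure and bounded distortion, the two-sided Bowen ball
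$$\{y:\ |T^ky-T^kx|<\epsilon_0\text{ for }-n\le k\le N(x,r)\}$$
lies between $B(x,r/C)$ and $B(x,Cr)$, for a fixed small $\epsilon_0$. Changing $r$ by a constant factor changes $n$ and $N$ by $O(1)$. The Gibbs property therefore gives
$$m_r(x)\asymp r\,|DT^{-n(x,r)}|_{E_x^u}|.\tag{20}$$
Since $n(x,r)\ge C^{-1}\log(1/r)$, this shows that $D_\infty>1$.

Partition the symbolic space into backward cylinders $\mathsf C=[x_{-n},\dots,x_0]$, stopping at the first $n$ for which $r\sup_{\mathsf C}|DT^{-n}|_{E^s}|\ge1$. On such a cylinder, (20) gives $m_r\asymp r\mu(\mathsf C)$. Let $\mu'$ be the equilibrium state of $-2a^u-\tau a^s$. Its Gibbs property gives $\mu'(\mathsf C)\asymp\mu(\mathsf C)^2r^{-\tau}$. Hence
$$\int m_r\,d\mu\asymp r\sum_{\mathsf C}\mu(\mathsf C)^2\asymp r^{1+\tau}\sum_{\mathsf C}\mu'(\mathsf C)=r^{1+\tau}.$$
This proves (19). In particular $D_2=1+\tau$, so $\tau\le1$.

**(a)** Insert (19) into (18). The integral converges exactly when $2s-3+\tau>0$.

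**(b)** Proposition 7, (8) and (19) give
$$\sum_k|\hat\phi(rk)|^2|\hat J(k)|^2=r^{-4}\|j_r\|_2^2\asymp r^{-2s_2}.\tag{21}$$
Put $E(R)=\sum_{|k|\le R}|\hat J(k)|^2$. Since $\hat\phi(0)>0$, (21) implies $E(R)\le CR^{2s_2}$.

Now $\hat\phi$ decays rapidly. A dyadic decomposition shows that the terms of (21) with $|k|>A/r$ contribute at most $CA^{-1}r^{-2s_2}$. Taking $A$ large gives the matching lower bound, so $E(R)\asymp R^{2s_2}$ for large $R$.

It follows that $E(A'R)-E(R)\asymp R^{2s_2}$ for a large constant $A'$. Summing over annuli gives
$$\sum_{|k|>R}\frac{|\hat J(k)|^2}{w(k)}\asymp R^{2s_2-2s}.$$
The left side is $\nu_s^2$ times the squared distance in (b).

**(c)** The first assertion follows from Theorem 3 and $D_\infty>1$.

For the second, take the cat map, with eigenvalues $\lambda_0>1$ and $\lambda_0^{-1}$. In eigencoordinates near the origin, modify it to
$$T_t(x_1,x_2)=\big(\lambda_0x_1-t\,g(x_1)\chi(x_2),\ \lambda_0^{-1}x_2\big),\qquad0\le t<\lambda_0-1.$$
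Here $g$ and $\chi$ are smooth with small supports, and
$$g(0)=0,\qquad g'\le g'(0)=1,\qquad0\le\chi\le\chi(0)=1.$$

The derivative is upper triangular. Its first diagonal entry is at least $\lambda_0-t>1$, and its second is $\lambda_0^{-1}$. So $T_t$ is a local diffeomorphism of degree one, hence a diffeomorphism. It uniformly expands an invariant line field and uniformly contracts the quotient, so it is Anosov.

Apply the variational principle to the Dirac mass at the origin. This gives $0\ge-2\log(\lambda_0-t)+\tau\log\lambda_0$. As $t\to\lambda_0-1$, we get $\tau\to0$, and so $s_2\to3/2$. Part (a) finishes the proof. ∎
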